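\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\bsize}{\underline{\operatorname{size}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
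\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\newcommand{\MainStatement}{%
Fix $\eps>0$. Let $m$ be a sufficiently large integer with
$\size(\Perm_m)\geq 2^{m^\eps}$, and let $n=\lfloor m^{\eps/4}\rfloor$,
$d\leq n$ and $N=\binom{n+d}{n}$. Then every equation $P$ for $\VNP_\C(n,d)$
satisfies
\[
  \max\{\size(P),\deg(P)\}\;\geq\;2^{\Omega(n^3/\log n)}\;=\;N^{\omega(1)}.
\]
In particular, equations of degree $\operatorname{poly}(N)$ need circuits of
size $N^{\omega(1)}$.}

\title{Hardness of equations for $\VNP$ needs no designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Ramya, Saptharishi and Tengse proved that if the permanent is
exponentially hard, then $\VNP$ has no equations in $\VP$. Their proof encodes a
Reed--Solomon design inside a $\VNP$ polynomial and then invokes the
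Kabanets--Impagliazzo generator.

We give a short, self-contained proof that uses no design. It shows directly
that no efficient equation vanishes on all the polynomials
\[
  \sum_{e_1+\dots+e_n\leq d}
  \Perm(A_0+e_1A_1+\dots+e_nA_n)\,y_1^{e_1}\cdots y_n^{e_n},
\]
where $A_0,\dots,A_n$ range over constant matrices.
\end{abstract}

\section{Introduction}

The natural proofs barrier of Razborov and Rudich~\cite{RR97} says that, if
strong pseudorandom functions exist, an efficient test cannot tell the truth
tables of easy Boolean functions from random strings. In the algebraic
version~\cite{FSV18,GKSS17}, truth tables become coefficient vectors and tests
become \emph{equations}. An equation for a class of polynomials is a nonzero
polynomial whose zero set contains the coefficient vector of each member of the
class. It counts as efficient if it lies in $\VP$, so that both its degree and
its circuit size are polynomial in the length of the coefficient vector. This
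paper revisits the proof that $\VNP$ has no efficient equations when the
permanent is exponentially hard.

\subsection{Complexity of equations for \texorpdfstring{$\VNP$}{VNP}}

Forbes, Shpilka and Volk~\cite{FSV18} and Grochow, Kumar, Saks and
Saraf~\cite{GKSS17} pointed out that a class lacks efficient equations exactly
when its coefficient vectors form a hitting set for $\VP$. Chatterjee, Kumar,
Ramya, Saptharishi and Tengse~\cite{CKRST} found efficient equations for the
polynomials in $\VNP$ with small integer coefficients. Kumar, Ramya, Saptharishi
and Tengse~\cite{KRST} then showed that the whole of $\VNP$ has none, provided
that $\Perm_m$ needs circuits of size $2^{m^\eps}$.

The proof in~\cite{KRST} has two layers. The first is the theorem of Kabanets
and Impagliazzo~\cite{KI04}, used as a black box, that a hard polynomial
evaluated on the sets of a combinatorial design gives a hitting set generator.
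It rests on a hybrid argument and on the closure of circuits under taking
roots~\cite{Kal89}. The second layer places this generator inside $\VNP$. It
takes the Reed--Solomon design over a prime field and builds polynomials over
$\C$ that evaluate a codeword, reduce modulo the prime, and select the
corresponding variables.

\subsection{Our results}

We reprove the theorem of~\cite{KRST}, with the same hypothesis and the same
range of parameters.

\begin{theorem}[Conditional hardness of equations for $\VNP$]\label{thm:main}
\MainStatement
\end{theorem}

The proof works verbatim over every field of characteristic zero. The design,
the prime field and the polynomials that simulate them all disappear, and a
one-line recurrence takes their place. We keep the hybrid argument and the
extraction of a root, and prove both in full.

\begin{remark}[The degree of the equation]
The theorem as displayed in the 2020 preprint of~\cite{KRST} mentions only
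$\size(P)$. Its proof needs a degree bound, because the theorem of~\cite{KI04}
loses a factor polynomial in $\deg(P)$, and the paragraph after that proof
spells out the conclusion for degree $\operatorname{poly}(N)$. The authors' later
full version~\cite{CKRST} accordingly states the result for equations in $\VP$.
It allows arbitrary degree only when the permanent is hard to approximate, and
we recover that statement too, in Section~\ref{sec:border}. The reading that
combines exact hardness with arbitrary degree is not proved here, nor, as far as
we know, anywhere else.
\end{remark}

\subsection{An overview of the proof}

Let $E$ be the set of exponent vectors of the $n$-variate monomials of degree at
most $d$. For an affine map $\varphi:\C^n\to\C^{m\times m}$, put
\begin{equation}\label{eq:F}
  F_\varphi(\by)=\sum_{\be\in E}\Perm_m(\varphi(\be))\cdot\by^{\be}.
\end{equation}
The exponent vector is fed straight into the permanent, so a single formula
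shows that $F_\varphi$ is in $\VNP$. The task is to turn an efficient equation
for these polynomials into a small circuit for $\Perm_m$.

A hybrid argument expresses one coefficient as a root of a polynomial built from
the other coefficients. In~\cite{KI04}, the design ensures that each of the
others has \emph{almost all} of its variables fixed, so that brute force
computes it. Our point is that fixing a \emph{$1/d$ fraction} of the variables
is enough. What remains is a restriction of the permanent. It satisfies the same
equation, so we can recurse on it.

\paragraph{Details of the proof.}
Any point $\bp\in E$ is avoided by $d$ hyperplanes that cover the rest of $E$.
Split the free variables into $d$ blocks, one for each hyperplane. We can then
vary $\varphi(\bp)$ freely while each block stays constant along its hyperplane.
Every other coefficient therefore has a whole block fixed. One round of the
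recursion multiplies the circuit size by
$K=\operatorname{poly}(m,N,\size(P),\deg(P))$, and $O(d\log m)$ rounds use up
the variables. This gives $2^{m^\eps}\leq K^{O(d\log m)}$, which implies the
theorem. The price of the recursion is the factor $d\log m$ in the exponent. The
argument of~\cite{KRST} does not pay it, but it has no effect on the bound
$N^{\omega(1)}$.

\paragraph{Related results.}
The hybrid argument followed by root extraction is due to Kabanets and
Impagliazzo~\cite{KI04}, building on Nisan and Wigderson~\cite{NW94}.
Lemma~\ref{lem:root} is the standard Newton iteration; see
\cite{Kal89,Bur04,DSY09}. Bhattacharjee et al.~\cite{BKR25} give a simple
non-iterative treatment of roots and factors. It can be substituted into the
proof of~\cite{KRST}, but leaves the design and its encoding in place.

Generators without designs have appeared before. Miltersen and
Vinodchandran~\cite{MV05} and Shaltiel and Umans~\cite{SU05} obtain Boolean ones
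by evaluating a low-degree extension on structured sets of points. Guo, Kumar,
Saptharishi and Solomon~\cite{GKSS19} obtain an algebraic one from the Taylor
expansion of a hard polynomial. Our argument is also close in spirit to a
theorem of Bik, Draisma and Eggermont~\cite{BDE19}, by which a form has bounded
strength if all its linear restrictions satisfy a fixed equation. We have not
seen the generator~\eqref{eq:F} and its recursive analysis elsewhere.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}\itemsep0pt
\item Tuples are written in bold, and $\by^\be=\prod_i y_i^{e_i}$.
\item $E=\{\be\in\mathbb{Z}_{\geq0}^n: e_1+\dots+e_n\leq d\}$, so that
$|E|=N\leq4^n$. We assume $d\geq1$, since there are no equations when $d=0$.
\item Implied constants may depend on $\eps$ and on nothing else.
\end{itemize}

\subsection{Some basic definitions}

\subsubsection*{Circuit classes}

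\begin{definition}[Circuit size]
For a polynomial $f$, $\size(f)$ is the least number of nodes in a circuit that
computes $f$ from variables and constants by $+$ and $\times$ gates of fan-in
two.
\end{definition}

Unbounded fan-in, as in~\cite{KRST}, can be simulated at a quadratic cost, so
the theorem for our convention implies the theorem for theirs.

\begin{definition}[$\VP$ and $\VNP$]
A family of polynomials is in $\VP$ if its size and degree are polynomial in its
number of variables. An $n$-variate family is in $\VNP$ if it has the form
$\sum_{\bz\in\{0,1\}^r}h(\by,\bz)$, where $r$, $\size(h)$ and $\deg(h)$ are at
most $n^{O(1)}$. We write $\VNP_\C(n,d)$ for the $n$-variate members of degree
at most $d$.
\end{definition}

Our proof only uses members for which the exponent in $n^{O(1)}$ is one fixed
constant depending on $\eps$.

\subsubsection*{Equations}

\begin{definition}[Equations]
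An equation for a set $\mathcal{C}$ of $n$-variate polynomials of degree at most
$d$ is a nonzero $N$-variate polynomial $P$ such that $P((c_\be)_{\be\in E})=0$
whenever $\sum_{\be\in E}c_\be\by^\be\in\mathcal{C}$.
\end{definition}

\subsubsection*{Extracting coefficients}

We need one fact about circuits, which goes back to Strassen~\cite{Str73}.

\begin{fact}\label{fact:coeff}
The coefficients of $t^0,\dots,t^k$ in $f(\bx,t)$ are jointly computable in size
$O((k+1)^2\size(f))$. Hence, for $k\geq1$, the degree-$k$ Taylor polynomial of
$f(\bx)$ at any point $\ba$ has size $O(k^2\size(f))$.
\end{fact}

\begin{proof}
Run the circuit modulo $t^{k+1}$, keeping $k+1$ coefficients at each gate. For
the second claim, add up these coefficients of $f(\ba+t(\bx-\ba))$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Placing the generator in \texorpdfstring{$\VNP$}{VNP}}

\begin{observation}\label{obs:vnp}
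If $m\leq n^{O(1)}$, then $F_\varphi\in\VNP_\C(n,d)$ for every affine map
$\varphi:\C^n\to\C^{m\times m}$.
\end{observation}

\begin{proof}
Write exponents in binary, as $e_i(\bt)=\sum_j2^jt_{ij}$ with
$0\leq j\leq\log_2d$. Let $\chi$ be the univariate polynomial of degree at most
$2nd$ that is $1$ on $\{0,\dots,d\}$ and $0$ on $\{d+1,\dots,2nd\}$. Ryser's
formula~\cite{Rys63} says that
$\Perm_m(A)=\sum_{\bw\in\{0,1\}^m}\prod_{r=1}^m(2w_r-1)(A\bw)_r$. Summing over
Boolean $\bt$ and $\bw$, we get
\[
  F_\varphi(\by)=\sum_{\bt,\bw}\;
  \chi\Big(\sum_ie_i(\bt)\Big)\cdot
  \prod_{i,j}\big(1-t_{ij}+t_{ij}y_i^{2^j}\big)\cdot
  \prod_{r=1}^m(2w_r-1)\big(\varphi(\be(\bt))\,\bw\big)_r,
\]
because the middle factor equals $\by^{\be(\bt)}$, as in~\cite{KRST}. The
summand has size and degree $\operatorname{poly}(m,n)$.
\end{proof}

\subsection{Isolating an exponent vector}

The next functions are the factors of the classical Lagrange basis for $E$.

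\begin{observation}\label{obs:isolate}
For each $\bp\in E$ there are affine functions $\ell_1,\dots,\ell_d:\C^n\to\C$,
all equal to $1$ at $\bp$, such that every other point of $E$ is a zero of at
least one of them.
\end{observation}

\begin{proof}
Give each $\bv\in\C^n$ the extra coordinate $v_0=d-v_1-\dots-v_n$. Take the
functions $(v_i-j)/(p_i-j)$ for $0\leq i\leq n$ and $0\leq j<p_i$. There are
$p_0+\dots+p_n=d$ of them. If $\be\in E\setminus\{\bp\}$, then the coordinates
of $\be$ also sum to $d$, so $0\leq e_i<p_i$ for some $i$. The function with
this $i$ and $j=e_i$ vanishes at $\be$.
\end{proof}

\subsection{Computing a root}

It matters for the recursion that the following bound is linear in $\size(R)$.

\begin{lemma}\label{lem:root}
Let $g(\bx)$ have degree at most $k$, where $k\geq1$. Let $R(\bx,u)$ be nonzero,
of degree at most $D$ in $u$, with $R(\bx,g(\bx))=0$. Then
$\size(g)=O(k^3D^2\size(R))$.
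\end{lemma}

\begin{proof}
Write $R=(u-g)^\mu S$ with $1\leq\mu\leq D$ and $S(\bx,g)\neq0$. Let $Q(\bx,u)$
be the coefficient of $t^{\mu-1}$ in $R(\bx,u+t)=(u-g+t)^\mu S(\bx,u+t)$. Then
$Q=(u-g)T$ for a polynomial $T$ with $T(\bx,g)=\mu S(\bx,g)\neq0$, and
$\size(Q)=O(D^2\size(R))$ by Fact~\ref{fact:coeff}.

Choose a point $\ba$ with $c=T(\ba,g(\ba))\neq0$. Set $u_0=g(\ba)$ and
$u_{i+1}=u_i-Q(\bx,u_i)/c$, so that
\begin{equation}\label{eq:newton}
  u_{i+1}-g=(u_i-g)\cdot\big(1-T(\bx,u_i)/c\big).
\end{equation}
If the first factor vanishes at $\ba$, then so does the second. By induction,
$u_i-g$ vanishes at $\ba$ to order at least $i+1$. Thus $g$ is the degree-$k$
Taylor polynomial of $u_k$ at $\ba$. Since $\size(u_k)=O(k\size(Q))$,
Fact~\ref{fact:coeff} gives the bound.
\end{proof}

\subsection{Removing a fraction of the variables}

Let $L(k)$ be the largest size of a polynomial obtained from $\Perm_m$ by
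setting all but $k$ of its variables to constants. Such polynomials are
multilinear, so $L(k)=O(2^k)$.

\begin{lemma}\label{lem:step}
Let $P$ be an equation for the set of all $F_\varphi$, of size $s$ and degree
$D$. Then, for $d\leq k\leq m^2$,
\[
  L(k)\;\leq\;O(k^4NsD^2)\cdot L\big(k-\lfloor k/d\rfloor\big).
\]
\end{lemma}

\begin{proof}
Let $g(x_1,\dots,x_k)$ be a restriction of $\Perm_m$ of size $L(k)$. List $E$ as
$\be_1,\dots,\be_N$, and consider the statement
\[
  (\mathrm{H}_i)\qquad
  P\big(g(\varphi(\be_1)),\dots,g(\varphi(\be_i)),c_{i+1},\dots,c_N\big)=0
  \quad\text{for all affine $\varphi:\C^n\to\C^k$ and all $c_j\in\C$}.
\]
Here $(\mathrm{H}_0)$ is false, because $P\neq0$. And $(\mathrm{H}_N)$ is true,
because $\varphi$ and the constants defining $g$ together form an affine map
into $\C^{m\times m}$. Choose $i$ such that $(\mathrm{H}_i)$ is true and
$(\mathrm{H}_{i-1})$ is false, and fix $\varphi,c_i,\dots,c_N$ violating
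$(\mathrm{H}_{i-1})$.

Put $\bp=\be_i$. Repeat the functions of Observation~\ref{obs:isolate}
cyclically to get a list $\ell_1,\dots,\ell_k$ in which each occurs at least
$\lfloor k/d\rfloor$ times. For $\bx\in\C^k$, define an affine map
$\varphi_\bx:\C^n\to\C^k$ by
\[
  \varphi_\bx(\bv)_j=\varphi(\bv)_j+\ell_j(\bv)\cdot\big(x_j-\varphi(\bp)_j\big)
  \qquad(1\leq j\leq k),
\]
and let
\[
  R(\bx,u)=P\big(g(\varphi_\bx(\be_1)),\dots,g(\varphi_\bx(\be_{i-1})),\,u,\,
  c_{i+1},\dots,c_N\big).
\]
This polynomial has three properties.
\begin{itemize}
\item \emph{It is nonzero.} At $\bx=\varphi(\bp)$ we have $\varphi_\bx=\varphi$,
so $R(\varphi(\bp),c_i)\neq0$.
\item \emph{It has $g$ as a root.} We have $\varphi_\bx(\bp)=\bx$, so
$(\mathrm{H}_i)$ applied to $\varphi_\bx$ gives $R(\bx,g(\bx))=0$.
\item \emph{It is small.} For $\be\in E\setminus\{\bp\}$, at least
$\lfloor k/d\rfloor$ of the numbers $\ell_j(\be)$ are zero. So
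$g(\varphi_\bx(\be))$ arises from $g$ by fixing $\lfloor k/d\rfloor$ variables,
and scaling and shifting each of the others. Hence
$\size(R)\leq s+N\cdot\big(L(k-\lfloor k/d\rfloor)+O(k)\big)$.
\end{itemize}
Since $\deg(g)\leq k$ and $\deg_u(R)\leq D$, Lemma~\ref{lem:root} completes the
proof.
\end{proof}

\subsection{Putting it all together}

\begin{restated}
\MainStatement
\end{restated}

\begin{proof}
Let $s=\size(P)$ and $D=\deg(P)$. By Observation~\ref{obs:vnp} and
Lemma~\ref{lem:step}, there is a number $K=O(m^8NsD^2)$, with $K\geq1$, such
that $L(k)\leq K\cdot L(k-\lfloor k/d\rfloor)$ for $d\leq k\leq m^2$. Each use
of this recurrence multiplies $k$ by at most $1-\frac1{2d}$. Starting from
$k=m^2$, we therefore reach $k<d$ within $\lceil4d\ln m\rceil$ steps, and
\[
  2^{m^\eps}\leq\size(\Perm_m)=L(m^2)\leq K^{\lceil4d\ln m\rceil}\cdot O(2^d).
\]
As $m^\eps\geq n^4$, $d\leq n$ and $\log m=O(\log n)$, this gives
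$\log K=\Omega(n^3/\log n)$. Finally, $m^8N=2^{O(n)}$, so
$sD^2\geq2^{\Omega(n^3/\log n)}$, which is $N^{\omega(1)}$ because $N\leq4^n$.
\end{proof}

\paragraph{Passing to families.}
Suppose that the hypothesis holds for infinitely many $m$. Then any family of
nonzero polynomials $\{P_N\}\in\VP$ is, for infinitely many $n$, nonzero on the
coefficient vector of some $F_\varphi$. These $F_\varphi$ belong to a single
$\VNP$ family, so $\{P_N\}$ is not a family of equations for $\VNP$.

\section{Discussion and Open Problems}

The proof of Theorem~\ref{thm:main} is now complete. Lemma~\ref{lem:step} used
nothing about the permanent except multilinearity. The degree of $P$ entered
only once, as a bound on the multiplicity $\mu$ in Lemma~\ref{lem:root}.
Changing that one step gives the variant proved in~\cite{CKRST}.

\subsection{Equations of arbitrary degree}\label{sec:border}

The \emph{border size} $\bsize(f)$ is the least $s$ such that $f$ is a
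coefficientwise limit of complex polynomials of size at most $s$;
see~\cite{Bur04} for the equivalent algebraic definition. Bounds on border size
pass to limits. By continuity, border size also obeys Fact~\ref{fact:coeff} and
the usual bounds for substitution.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, if $\bsize(\Perm_m)\geq2^{m^\eps}$,
then every equation $P$ for $\VNP_\C(n,d)$, of any degree, has
$\size(P)\geq2^{\Omega(n^3/\log n)}$.
\end{theorem}

\begin{proof}
We show that $\bsize(g)=O(k^6\,\bsize(R))$ in Lemma~\ref{lem:root}. A bound of
this kind, and the idea of expanding at a perturbed point, are due to
B\"urgisser~\cite{Bur04}. Keep $\mu$, $S$ and $\ba$ from the proof of that
lemma. Near $\bz_0=(\ba,g(\ba))$, choose a holomorphic branch $T=S^{1/\mu}$ and
put $W=(u-g)T$, so that $W^\mu=R$.

For small $\delta\neq0$, $R$ is nonzero at $\bz=(\ba,g(\ba)+\delta)$. By the
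binomial series, $W$ has the same degree-$k$ Taylor polynomial at $\bz$ as
\[
  W(\bz)\sum_{i=0}^k\binom{1/\mu}{i}\Big(\frac{R}{R(\bz)}-1\Big)^i.
\]
This Taylor polynomial thus has border size $O(k^3\,\bsize(R))$. Letting
$\delta\to0$, the same holds for the degree-$k$ Taylor polynomial $Q$ of $W$ at
$\bz_0$. Run the iteration of Lemma~\ref{lem:root} with this $Q$ and
$c=T(\bz_0)$. Identity~\eqref{eq:newton} holds up to terms of order at least
$k+1$ at $\ba$, so $g$ is again the degree-$k$ Taylor polynomial of $u_k$. This
proves the claimed bound.

Now define $L$ using border size. The proofs of Lemma~\ref{lem:step} and
Theorem~\ref{thm:main} go through with $K=O(m^{14}Ns)$, which does not involve
$D$.
\end{proof}

\subsection*{Open Problems}

\begin{itemize}
\item Does exact hardness of the permanent rule out small equations of
exponential degree? It would suffice to replace $D^2$ in Lemma~\ref{lem:root} by
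a polynomial in $k$, which is a form of B\"urgisser's factor conjecture
(see~\cite{Bur04}).
\item Is the loss of $d\log m$ in the exponent inherent in the
generator~\eqref{eq:F}, or only in our analysis?
\item The question of~\cite{KRST} about equations for $\VP$ is untouched, since
we have no reason to expect small circuits for $F_\varphi$.
\end{itemize}

\end{document}
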